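\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\IZFR}{\mathsf{IZF_{Rep}}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZV}{\mathsf{Z_V}}
\newcommand{\ZI}{\mathsf{Z_I}}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\eps}{\mathrel{\varepsilon}}

\title{Iterating the power set without Double Complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Powell's interpretation of $\ZF$ in $\IZFR$ depends on the Axiom of Double Complement. How much classical set theory $\IZFR$ supports without that axiom is an old open problem. We show that $\IZFR$ proves the consistency, and even the $\Pi^1_1$-soundness, of classical Zermelo set theory with the cumulative hierarchy continued beyond the least recursively inaccessible ordinal. The proof uses no ordinal analysis. It constructs a Boolean-valued $\omega$-model in which falsity is the well-foundedness of a tree.

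We also show that $\IZFR$ is closed under the primitive recursive Markov rule, and that Anti-Double-Complement is equivalent over $\mathsf{CZF}$ to the negation of Powerset, which answers a question of Jeon and Hanson. Whether $\IZFR$ is equiconsistent with $\ZF$ remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two standard ways to interpret $\ZF$ in an intuitionistic set theory. Friedman's \cite{Friedman1973} uses Collection. Powell's \cite{Powell} uses only Replacement, together with the Axiom of Double Complement $\mathsf{DCom}$, according to which
\[
\{z : \lnot\lnot(z\in x)\}
\]
is always a set. Jeon and Hanson \cite{JH} recently showed that $\mathsf{DCom}$ is unprovable even with Collection. So Powell's argument cannot be carried out in $\IZFR$, intuitionistic $\ZF$ formulated with Replacement, and we are left with the question behind it: how much classical set theory does $\IZFR$ support by itself?

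Friedman and \v{S}\v{c}edrov \cite{FS} proved that $\IZFR$ does not prove Collection. Whether it is equiconsistent with $\ZF$ is a long-standing problem, and it has been conjectured to be weaker; see \cite{Rathjen2005}. A similar gap appears in type theory, where Carneiro \cite{Carneiro} obtains the consistency of $\ZF$ from well-founded recursion, but needs the double negation of excluded middle.

The obstacle is easy to describe. Replacement iterates the power set along any relation that is well-founded in the inductive sense. The well-orderings of an interpreted classical universe are well-founded only in a doubly negated sense, and this does not support recursion. One way around the obstacle is to fix a recursive ordinal $\tau$, prove intuitionistically that it is well-founded, and translate $V_\tau$. Rathjen \cite{Rathjen2012} showed that the strength of $\mathsf{CZF+Pow}$ is that of Zermelo set theory with $V_\tau$ for each $\tau$ below the Bachmann--Howard ordinal. We know of no published lower bound for $\IZFR$ that goes beyond bounds of this kind. In particular, they do not give the classical axiom that $V_\alpha$ exists for \emph{every} recursive ordinal $\alpha$.

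We do not settle the equiconsistency problem, but we take the lower bound well past the recursive ordinals. Let $\ZI$ be classical Zermelo set theory with $\in$-induction and the axioms ``every set belongs to some $V_\alpha$'' and ``there is a recursively inaccessible von Neumann ordinal.''

\begin{theorem}\label{main}
$\IZFR$ proves the following statements.
\begin{enumerate}
\item $\ZI$ is consistent.
\item Every $\Pi^0_2$ theorem of $\ZI$ is true.
\item If $\ZI$ proves that a primitive recursive tree has no infinite path, then that tree is inductively well-founded.
\end{enumerate}
\end{theorem}

Note that $\ZI$ proves that $V_{\omega_1^{CK}}$ is a set, and that it is a model of Zermelo set theory containing $V_\tau$ for all recursive $\tau$ at once.

The idea is to choose the classical universe to fit the ordinals we have. Given a tree of that universe, we try to add a generic path through it. If the attempt fails, the failure is itself an inductively well-founded tree, and its rank function supplies the missing ordinal. The main work is to carry this dichotomy through a transfinite recursion that is itself only classically well-founded.

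Replacing falsity by an informative statement is Friedman's trick \cite{Friedman1978}. Letting that statement vary over forcing conditions goes back to Buchholz's treatment of inductive definitions in \cite{BFPS}, and was developed by Coquand and Hofmann \cite{CH} and Avigad \cite{Avigad}. We also use Moschovakis' witnesses to divergence \cite{Moschovakis} and Pataraia's constructive fixed point argument (see \cite{BL}). The paper is organized as follows.
\begin{itemize}
\item Section \ref{prelim} fixes the theories and recalls facts on trees and on recursion in a functional.
\item Section \ref{boolean} develops Boolean-valued models over $\IZFR$.
\item Section \ref{answers} shows how to answer a classical question by refining a tree, and how to answer infinitely many questions in succession.
\item Section \ref{recursion} proves that the questions we can answer are closed under recursion, including the question whether a recursion converges.
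\item Section \ref{meta} proves Theorem \ref{main} and the closure of $\IZFR$ under Markov's rule.
\item Section \ref{adcom} answers the question on Anti-Double-Complement raised in \cite{JH}.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Theories}
$\IZFR$ has intuitionistic logic and the axioms of Extensionality, Pairing, Union, Infinity, Powerset, Separation, $\in$-induction and Replacement. Let $\ZV$ be the theory with classical logic and the same axioms, except that Replacement is weakened to ``every set belongs to some $V_\alpha$.'' Here $V_\alpha$ is the value at $\alpha$ of a set function satisfying the usual recursion. Ordinals are always von Neumann ordinals.

Thus $\ZI$ is $\ZV$ plus the existence of a recursively inaccessible ordinal, that is, an admissible limit of admissibles. Since $V_{\omega+\omega}\models\ZV$, the theory $\ZV$ does not even prove that every recursive well-ordering has an order type.

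\subsection{Trees}
We identify pairs and finite sequences of natural numbers with natural numbers. A \emph{tree} is a subset of $\omega^{<\omega}$ that contains $\langle\rangle$ and is closed under initial segments. Membership in a tree need not be decidable. A \emph{path} through $\Gamma$ is an $f\in\omega^\omega$ with $f\res n\in\Gamma$ for all $n$. For $s\in\Gamma$, let $\Gamma[s]$ be the tree of nodes of $\Gamma$ comparable with $s$.

\begin{definition}
$\Acc(\Gamma)$ is the least $A\subseteq\Gamma$ that contains a node whenever it contains all its children in $\Gamma$. We call $\Gamma$ \emph{well-founded} if $\langle\rangle\in\Acc(\Gamma)$.

In $\ZV$, a tree is \emph{ranked} if it has a function into an ordinal that strictly decreases along proper extensions.
\end{definition}

The set $\Acc(\Gamma)$ is closed under extension in $\Gamma$. By Separation, it supports induction for all formulas.

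\begin{lemma}[$\IZFR$]\label{trees}
\leavevmode
\begin{enumerate}
\item Let $k\in\omega$. If $\Gamma[s]$ is well-founded for every $s\in\Gamma$ of length $k$, then $\Gamma$ is well-founded.
\item If $\Gamma$ is well-founded, there is a unique function $\rho_\Gamma$ on $\Gamma$ with $\rho_\Gamma(s)=\{\rho_\Gamma(t): s\subsetneq t\in\Gamma\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By induction on $\Acc(\Gamma[s])$, every node extending $s$ lies in $\Acc(\Gamma)$. So all nodes of length $k$ lie in $\Acc(\Gamma)$, and we finish by downward induction on length. (2) This is well-founded recursion, which uses only Replacement.
\end{proof}

We fix a universal family of trees. For $x\in\omega^\omega$, put $t\in T^x_e$ if there is no nonempty $t'\subseteq t$ on which the $e$th oracle machine outputs a nonzero value within $|t|$ steps, using only $x\res|t|$. Then
\[
t\in T^x_e\iff R(e,x\res|t|,t)
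\]
for a primitive recursive $R$ that is preserved when its last two arguments are shortened together. Classically, each tree recursive in $x$ is contained in some $T_e^x$ with the same paths. We write $x*y$ for the sequence $n\mapsto\langle x(n),y(n)\rangle$.

\subsection{Recursion in a functional}\label{kleene}
This subsection takes place in $\ZV$. Let $F\colon\omega\times\omega^\omega\to\omega$ be a definable functional. Let $\nu(c,\sigma)$, for $c\in\omega$ and $\sigma\in\omega^{<\omega}$, be primitive recursive with values in $\omega\cup\{\mathsf{skip}\}$. We read $\nu(c,\sigma)$ as the next subcomputation of the computation $c$, once the earlier ones have returned the values listed in $\sigma$.

\begin{definition}\label{phi}
For $x\in\omega^\omega$, let $\Phi^x$ be the least relation on $\omega$, written as a partial function, that is closed under the following rule. Suppose that $y\in\omega^\omega$ satisfies, for every $k$,
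\begin{equation}\label{correct}
y(k)=\begin{cases}0&\text{if }\nu(c,y\res k)=\mathsf{skip},\\ \Phi^x(\nu(c,y\res k))&\text{otherwise.}\end{cases}
\end{equation}
Then $\Phi^x(c)=F(c,x*y)$.

A finite sequence $\sigma$ is \emph{correct for $c$} if it satisfies \eqref{correct} for all $k<|\sigma|$. We call $c'\in\omega$ a \emph{subcomputation} of $c$ if $c'=\nu(c,\sigma)$ for some $\sigma$ correct for $c$.
\end{definition}

Induction on the definition shows that $\Phi^x$ is single-valued, and that if $y$ witnesses that $\Phi^x(c)$ is defined, then the sequences correct for $c$ are the initial segments of $y$. Hence, by the same induction:
\begin{equation}\label{diverge}
\text{if $\Phi^x(c)$ is defined, then no infinite chain of subcomputations starts at $c$.}
\end{equation}
The \emph{halting functional} of $(F,\nu)$ is given by $H(c,x)=\Phi^x(c)+1$ if $\Phi^x(c)$ is defined, and $H(c,x)=0$ otherwise.

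Kleene recursion in $x$ and a functional $G\colon\omega^\omega\to\omega$ is an instance of Definition \ref{phi}. A computation $c$ consists of an index and numerical arguments. Application of $G$ has the subcomputations $\{e\}(k,\vec n)$ for $k\in\omega$, and every other scheme has at most two. An ill-formed $c$ calls itself. By primitive recursive cases on $c$, the value $F(c,x*y)$ is a primitive recursive function of $c$, or an entry of $x$ or $y$ at a position given by $c$, or $G(y)$.

Let $U_y$ be the tree of all $t$ such that $y(t')=0$ for each nonempty $t'\subseteq t$. The Suslin functional is given by $E_1(y)=0$ if $U_y$ has a path, and $E_1(y)=1$ otherwise. We use Gandy's theorem that the supremum of the order types of the well-orderings of $\omega$ recursive in $E_1$ is the least recursively inaccessible ordinal; see \cite[Chapter VIII]{Hinman}. Its proof concerns only countable structures, and is available in second-order arithmetic with well-orderings in place of ordinals. So we have it in the following form.

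\begin{proposition}[$\ZV$]\label{gandy}
If one ordinal bounds the ranks of all trees that are recursive in $E_1$ and have no path, then there is a recursively inaccessible ordinal. \qed
\end{proposition}

\section{Boolean-valued models}\label{boolean}

From now until the end of Section \ref{meta} we work in $\IZFR$. Classical reasoning is used only inside Boolean-valued models. A \emph{complete Boolean algebra} is a set-sized frame satisfying $\lnot\lnot b=b$. We do not require $0\neq1$.

\subsection{The models $M^B$}
By Powerset, Separation and Replacement,
\[
W=\{\rho_\Gamma(s): \Gamma\text{ is a well-founded tree and }s\in\Gamma\}
\]
is a set. It is a transitive set of transitive sets, and the tree of decreasing sequences shows that $\omega\in W$. Put $W_0=W$, $W_{n+1}=W_n\cup\{W_n\}$ and $\lambda=\bigcup_n W_n$.

Given a complete Boolean algebra $B$, define by $\in$-recursion
\[
N_a=\bigcup_{c\in a}\Pw(N_c\times B),\qquad M^B=N_\lambda=\bigcup_n N_{W_n}.
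\]
By induction, $c\in a$ implies $N_c\subseteq N_a$. The values of atomic formulas are given by the usual recursion:
\[
\|u\in v\|=\bigvee_{\langle w,b\rangle\in v}b\land\|u=w\|,\qquad
\|u=v\|=\bigwedge_{\langle w,b\rangle\in u}(b\to\|w\in v\|)\land\bigwedge_{\langle w,b\rangle\in v}(b\to\|w\in u\|).
\]
Since $M^B$ is a set, $\|\phi\|$ is defined uniformly for all coded formulas $\phi$. Let $\check a=\{\langle\check c,1\rangle:c\in a\}$. For a statement $P$, let $\lceil P\rceil=\bigvee\{1: P\}\in B$.

\begin{lemma}\label{model}
Every theorem of $\ZV$ has value $1$ in $M^B$, and $\check\omega$ is the $\omega$ of $M^B$.
\end{lemma}
\begin{proof}
The usual proofs of the equality laws and of the soundness of classical logic use only induction and calculation in $B$. Extensionality follows from the definition of $\|u=v\|$, and $\in$-induction follows by induction on names.

Any two names $u,v$ lie in a common $N_{W_n}$. The name $\{u,v\}\times\{1\}$ witnesses Pairing, and $\{\langle w,b\land\|\phi(w)\|\rangle:\langle w,b\rangle\in u\}$ witnesses Separation. By induction on $n$, every inductive set of $M^B$ contains $\check n$, so $\check\omega$ is the least inductive set.

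For $a\in\lambda$ put $\dot N_a=N_a\times\{1\}\in M^B$. We claim that
\begin{equation}\label{hier}
\|v\in\dot N_a\|=\bigvee_{c\in a}\|v\subseteq\dot N_c\|.
\end{equation}
For $\le$, note that each $w\subseteq N_c\times B$ satisfies $\|w\subseteq\dot N_c\|=1$. For $\ge$, the name $v_c=\{\langle w,\|w\in v\|\rangle:w\in N_c\}$ lies in $N_a$ and satisfies $\|v\subseteq\dot N_c\|\le\|v=v_c\|$.

From \eqref{hier} and $\in$-induction we get $\|\check a=\check a'\|\le\|\dot N_a=\dot N_{a'}\|$. Consider the name whose members are the Boolean ordered pairs $(\check a,\dot N_a)$ for $a\in W_n$, each with value $1$. It belongs to $M^B$. There it is a function on the ordinal $\check W_n$, and by \eqref{hier} it satisfies the recursion defining the cumulative hierarchy. Every name belongs with value $1$ to some $\dot N_{W_n}$. So every set of $M^B$ belongs to some $V_\alpha$ for which $V_{\alpha+1}$ exists. Union and Powerset follow by Separation.
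\end{proof}

\begin{lemma}\label{transfer}
\leavevmode
\begin{enumerate}
\item For $X\subseteq\omega$, we have $\|\check n\in\check X\|=\lceil n\in X\rceil$ and $\|\forall n\in\check X\,\phi(n)\|=\bigwedge_{n\in X}\|\phi(\check n)\|$.
\item Let $\phi,\psi$ be built from primitive recursive relations and formulas $n\in X$, for parameters $X\subseteq\omega$, by $\land$, $\lor$ and numerical $\exists$. If $\forall\vec n\,(\phi\to\psi)$ is true, then it holds in $M^B$ of the checked parameters.
\item If $\Gamma$ is a well-founded tree, then $\check\Gamma$ is ranked in $M^B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Equality on $\omega$ is decidable, and $\|\check n=\check m\|=0$ for $n\ne m$. This gives (1). Primitive recursive relations are absolute by induction, and $\lceil\cdot\rceil$ preserves finite meets and arbitrary joins. Hence $\|\phi\|=\lceil\phi\rceil$ for the formulas in (2), which proves (2).

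For (3), take the name whose members are the pairs $(\check s,\rho_\Gamma(s)\check{\ })$ for $s\in\Gamma$. It is a function because nodes are natural numbers. It maps $\check\Gamma$ into $\check W$ and decreases along proper extensions.
\end{proof}

We use this lemma freely and omit checks. A family of trees, or of functions on trees, indexed by a subset of $\omega$ is coded by a single subset of $\omega$. By (2), it remains such a family in $M^B$. By (1), a property that $M^B$ satisfies for each member of the family holds in $M^B$ of all members.

\subsection{Adding a path}

\begin{lemma}\label{path}
For every tree $\Delta$ there is a complete Boolean algebra $B$ such that $\Delta$ has a path in $M^B$, and $0=1$ in $B$ implies that $\Delta$ is well-founded.
\end{lemma}
\begin{proof}
The subsets of $\Delta$ closed under extension form a frame, and $O=\Acc(\Delta)$ is one of them. As in any frame, the elements of the form $A\to O$ form a complete Boolean algebra $B$, and $j(A)=(A\to O)\to O$ is a frame homomorphism onto $B$. The bottom of $B$ is $O$ and its top is $\Delta$, which gives the second claim.

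For $s\in\Delta$ put $[s]=j(\{t\in\Delta:t\supseteq s\})$. Incomparable nodes have disjoint values, so $\{\langle\check s,[s]\rangle:s\in\Delta\}$ names a linearly ordered subtree of $\Delta$. To see that it has no last node, we need $[s]\le j(A)$, where $A=\{t\in\Delta:t\supsetneq s\}$.

It suffices to show that every $t\supseteq s$ in $A\to O$ belongs to $O$. If $t\ne s$, then $t\in A$, so $t\in O$. If $t=s$, then all children of $s$ belong to $O$, so $s\in O$ by the definition of $\Acc$.
\end{proof}

\section{Answering questions by refining trees}\label{answers}

\subsection{Attainable formulas}
A \emph{map} of trees is a function that preserves length and inclusion. A \emph{labelling} of $\Gamma$ is a function $r\colon\Gamma\to\omega$. The \emph{label} of a path $f$ is the sequence $n\mapsto r(f\res(n+1))$. Unless we say otherwise, a tree with a map $\pi$ to a labelled tree is labelled by $r\circ\pi$, so that a path and its image have the same label.

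\begin{definition}
Let $Q(e,x,n)$ be a formula of set theory, possibly with numerical parameters. Let $e\in\omega$, and let $\Gamma$ be a labelled tree. An \emph{answer to $Q$ at $e$ over $\Gamma$} is a family, indexed by some $I\subseteq\omega$, of trees $\Delta_i$ (its \emph{members}), maps $\Delta_i\to\Gamma$ and \emph{values} $v_i\in\omega$, such that:
\begin{itemize}
\item[(C)] if every $\Delta_i$ is well-founded, then $\Gamma$ is well-founded;
\item[(S)] for every $i\in I$ and every $B$, it holds in $M^B$ that $Q(e,x,v_i)$ whenever $x$ is the label of a path through $\Delta_i$.
\end{itemize}
We call $Q$ \emph{attainable} if there is a function giving an answer for every $e$ and every labelled tree. A functional $F$, provably total in $\ZV$, is attainable if the formula $F(e,x)=n$ is.
\end{definition}

The index set $I$ need not be decidable or inhabited. Labelled trees and answers are coded by subsets of $\omega$, so they form sets.

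\begin{lemma}\label{dichotomy}
The functional $(m,x)\mapsto x(m)$ is attainable. So is the formula
\[
D(e,x,n):\quad (n=0\text{ and $T^x_e$ is ranked})\ \text{ or }\ (n=1\text{ and $T^x_e$ has a path}).
\]
\end{lemma}
\begin{proof}
Let $r$ be the labelling of $\Gamma$. For the first claim, take the members $\Gamma[s]$ with values $r(s)$, where $s\in\Gamma$ has length $m+1$. Then (C) is Lemma \ref{trees}(1), and (S) is clear.

For the second, write $\bar r(s)=\langle r(s\res1),\dots,r(s)\rangle$ and let
\[
\Gamma^*=\{(s,t): s\in\Gamma,\ |t|=|s|,\ R(e,\bar r(s),t)\}.
\]
We view $\Gamma^*$ as a tree of sequences of pairs, mapped to $\Gamma$ by the first projection. Put
\[
I=\{1\}\cup\{0:\Gamma^*\text{ is well-founded}\},\qquad \Delta_1=\Gamma^*,\qquad\Delta_0=\Gamma,\qquad v_i=i.
\]
If all members are well-founded, then $\Gamma^*$ is, so $0\in I$, and hence $\Gamma=\Delta_0$ is well-founded. This proves (C).

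In $M^B$, the second coordinate of a path through $\Gamma^*$ with label $x$ is a path through $T_e^x$. This is (S) for $i=1$. If $0\in I$, then $\Gamma^*$ is ranked in $M^B$ by Lemma \ref{transfer}(3). Given a path $f$ through $\Gamma$ with label $x$, the function $t\mapsto(f\res|t|,t)$ embeds $T^x_e$ in $\Gamma^*$. So $T^x_e$ is ranked, which is (S) for $i=0$.
\end{proof}

\begin{corollary}\label{suslin}
The functional $F$ that describes Kleene recursion in $E_1$ is attainable.
\end{corollary}
\begin{proof}
We use the cases listed in Section \ref{kleene}. A value depending only on $c$ is answered by the single member $\Gamma$. An entry of $x$ or $y$ is answered by the first part of Lemma \ref{dichotomy}. For $E_1(y)$, fix $e$ such that $T_e^{x*y}$ and $U_y$ always have the same paths, and use the answer to $D$ at $e$ with the two values interchanged.
\end{proof}

\subsection{Towers}
We next combine infinitely many successive refinements into one tree.

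\begin{definition}
A \emph{tower over $\Gamma$} is a tree $\Lambda$ together with trees $\Gamma^u$ for $u\in\Lambda$, where $\Gamma^{\langle\rangle}=\Gamma$, and the following data for each child $v$ of each $u\in\Lambda$: a node $s^v\in\Gamma^u$ with $|s^v|\ge|v|$, and a map $\Gamma^v\to\Gamma^u[s^v]$.
\end{definition}

By composition, we have a map $\Gamma^v\to\Gamma^u$ whenever $u\subseteq v$.

\begin{lemma}\label{tower}
A tower $\Lambda$ over $\Gamma$ determines a map $\pi\colon\Lambda\to\Gamma$ such that the following holds in every $M^B$. For each path $h$ through $\Lambda$ and each $k$, there is a path through $\Gamma^{h\res k}$ whose image in $\Gamma$ is the image of $h$ under $\pi$.
\end{lemma}
\begin{proof}
Let $u\subsetneq v\subsetneq v'$, and let $v^-$ be the parent of $v$. The image of $s^{v'}$ in $\Gamma^{v^-}$ passes through $\Gamma^v$, so it is comparable with $s^v$. Hence the images of $s^v$ and $s^{v'}$ in $\Gamma^u$ are comparable.

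For $v\neq\langle\rangle$, let $\pi(v)$ be the image of $s^v$ in $\Gamma$, restricted to length $|v|$. By the previous paragraph, $\pi$ is a map. In $M^B$, the images of the nodes $s^{h\res m}$ in $\Gamma^{h\res k}$, for $m>k$, are pairwise comparable and have unbounded lengths. Their union is the required path.
\end{proof}

We need the next construction for partial functions as well as total ones. Let $J$ be a partial function such that $J(\sigma,\Gamma')$, whenever defined, is an answer to $Q$ at $\sigma\in\omega^{<\omega}$ over $\Gamma'$. Let $d\in\omega$, and let $\Gamma$ have labelling $r$.

We define a tower $\Lambda=\Lambda(J,d,\Gamma)$ over $\Gamma$, together with sequences $\sigma^u$ of length $|u|$, by recursion on $|u|$. For every $s\in\Gamma^u$ of length $d+|u|+1$, we say that $(u,s)$ is a \emph{call}. If $J(\sigma^u,\Gamma^u[s])$ is defined, then for each of its members $\Delta_i$ the node $u$ has a child $v=u\cat\langle s,i\rangle$, with
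\[
s^v=s,\qquad\Gamma^v=\Delta_i,\qquad\sigma^v=\sigma^u\cat v_i.
\]
The trees $\Gamma^u$ inherit the labelling of $\Gamma$. The \emph{joint labelling} of $\Lambda$ sends $v\ne\langle\rangle$ to the pair consisting of $r(\pi(v))$ and the last entry of $\sigma^v$, and sends the root to $0$.

\begin{lemma}\label{sequence}
\leavevmode
\begin{enumerate}
\item In every $M^B$, if $u\in\Lambda$ and $\Gamma^u$ has a path with label $x$, then $Q(\sigma^u\res k,x,\sigma^u(k))$ for all $k<|u|$.
\item In every $M^B$, the joint label of a path through $\Lambda$ has the form $x*y$, where $x$ is the label of its image in $\Gamma$, and $Q(y\res k,x,y(k))$ holds for all $k$.
\item Suppose that $J(\sigma^u,\Gamma^u[s])$ is defined for every call $(u,s)$. Then extending $J$ does not change the tower. Moreover, if $\Lambda$ is well-founded, then so is $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The path has an image in $\Gamma^{u\res(k+1)}$. This tree is a member, with value $\sigma^u(k)$, of an answer at $\sigma^u\res k$. Apply (S).

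(2) If $h$ is the path, then $y\res k=\sigma^{h\res k}$. Apply Lemma \ref{tower} and (1).

(3) The first claim follows by induction on length. For the second, we show by induction on $u\in\Acc(\Lambda)$ that $\Gamma^u$ is well-founded. Let $(u,s)$ be a call. Every member of $J(\sigma^u,\Gamma^u[s])$ is $\Gamma^v$ for a child $v$ of $u$, so it is well-founded. By (C), $\Gamma^u[s]$ is well-founded. This holds for all $s\in\Gamma^u$ of length $d+|u|+1$, so Lemma \ref{trees}(1) applies.
\end{proof}

\section{Closure under recursion}\label{recursion}

A computation may converge in $M^B$ although we have no well-founded relation on which to imitate it. We deal with this in two steps. First we imitate as many computations as we can. Then we turn the failure to imitate a computation into a generic witness that it diverges.

\begin{theorem}\label{halting}
If $F$ is attainable and $\nu$ is primitive recursive, then the halting functional $H$ of $(F,\nu)$ is attainable.
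\end{theorem}

Fix a function giving answers for $F$. A \emph{task} is a triple $\tau=(c,d,\Gamma)$, where $c,d\in\omega$ and $\Gamma$ is a labelled tree. The number $d$ records the depth of the recursion. A partial function $K$ on tasks is \emph{sound} if $K(c,d,\Gamma)$, whenever defined, is an answer to the formula $\Phi^x(c)=n$ at $c$ over $\Gamma$.

Let $Q_c(\sigma,x,n)$ say that $n=0$ if $\nu(c,\sigma)=\mathsf{skip}$, and that $\Phi^x(\nu(c,\sigma))=n$ otherwise. For a sound $K$ and a task $\tau=(c,d,\Gamma)$, we obtain a partial function giving answers to $Q_c$:
\[
J(\sigma,\Gamma')\simeq\begin{cases}\text{the single member $\Gamma'$, with value $0$}&\text{if }\nu(c,\sigma)=\mathsf{skip},\\ K(\nu(c,\sigma),d+1,\Gamma')&\text{otherwise.}\end{cases}
\]
Put $\Lambda_K(\tau)=\Lambda(J,d,\Gamma)$. Each call $(u,s)$ of this tower with $\nu(c,\sigma^u)\ne\mathsf{skip}$ determines a \emph{subtask}
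\[
(\nu(c,\sigma^u),\ d+1,\ \Gamma^u[s]).
\]
We say that $\tau$ is \emph{ready for $K$} if all its subtasks belong to the domain of $K$.

\begin{lemma}\label{fixed}
There is a sound $K$ whose domain contains every task that is ready for $K$.
\end{lemma}
\begin{proof}
Given a sound $K$, we define $K^+$ on the tasks $\tau=(c,d,\Gamma)$ that are ready for $K$. Take the chosen answer for $F$ at $c$ over $\Lambda_K(\tau)$ with its joint labelling. Compose its maps with $\Lambda_K(\tau)\to\Gamma$, and call the resulting family $K^+(\tau)$.

The function $K^+$ is sound. Condition (C) follows from (C) for the answer for $F$ and Lemma \ref{sequence}(3). For (S), consider in $M^B$ a path through a member with value $n$. Its image in $\Lambda_K(\tau)$ has a joint label $x*y$ with $F(c,x*y)=n$. By Lemma \ref{sequence}(2), $x$ is the label of its image in $\Gamma$, and $y$ satisfies \eqref{correct}. Hence $\Phi^x(c)=n$.

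By Lemma \ref{sequence}(3), $K\subseteq K'$ implies $K^+\subseteq K'^+$. We now apply Pataraia's argument. Let $\mathcal D$ be the set of sound $K$ with $K\subseteq K^+$. It contains $\varnothing$ and is closed under $K\mapsto K^+$ and under directed unions.

Let $\mathcal G$ be the set of monotone $g\colon\mathcal D\to\mathcal D$ such that $K\subseteq g(K)$ for all $K$. It contains the identity, and $g\circ g'$ lies pointwise above both $g$ and $g'$. So $m(K)=\bigcup_{g\in\mathcal G}g(K)$ is a directed union, and $m$ is the greatest element of $\mathcal G$. Since $K\mapsto m(K)^+$ also belongs to $\mathcal G$, the function $K=m(\varnothing)$ satisfies $K^+\subseteq K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{halting}]
Fix $K$ as in Lemma \ref{fixed}. Given $c$ and a labelled tree $\Gamma$, let $\Xi$ be the tree of iterated subtasks of $\tau=(c,0,\Gamma)$. That is, each $w\in\Xi$ carries a task $\tau_w=(c_w,|w|,\Gamma_w)$, starting with $\tau_{\langle\rangle}=\tau$. For each call $(u,s)$ of $\Lambda_K(\tau_w)$ that determines a subtask, $w$ has a child $w'=w\cat\langle u,s\rangle$ carrying that subtask.

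The trees $\Gamma_w$ make $\Xi$ a tower over $\Gamma$. Indeed, with $u,s,w'$ as above, let $s'$ be the image of $s$ under $\Gamma^u\to\Gamma_w$. Then $|s'|=|w|+|u|+1\ge|w'|$, and $\Gamma_{w'}=\Gamma^u[s]$ is mapped into $\Gamma_w[s']$. We make two observations.

First, \emph{if $\Xi$ is well-founded, then $K(\tau)$ is defined.} If $K$ is defined on the tasks carried by all children of $w$, then $\tau_w$ is ready for $K$, so $K(\tau_w)$ is defined. The observation follows by induction on $\Acc(\Xi)$.

Second, \emph{in every $M^B$, if $\Xi$ has a path with label $x$, then $\Phi^x(c)$ is undefined.} Let $w$ and $w'=w\cat\langle u,s\rangle$ be consecutive nodes on the path. By Lemma \ref{tower}, $\Gamma_{w'}=\Gamma^u[s]$ has a path with label $x$, and hence so does $\Gamma^u$. By Lemma \ref{sequence}(1), applied to $\Lambda_K(\tau_w)$, the sequence $\sigma^u$ is correct for $c_w$. So $c_{w'}=\nu(c_w,\sigma^u)$ is a subcomputation of $c_w$. The path therefore gives an infinite chain of subcomputations starting at $c$, and \eqref{diverge} applies.

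Now we define the answer for $H$ at $c$ over $\Gamma$. It has the member $\Xi$, with index $0$ and value $0$. If $K(\tau)$ is defined, it also has each member $\Delta_i$ of $K(\tau)$, with index $i+1$ and value $v_i+1$. Condition (S) follows from the second observation and the soundness of $K$.

For (C), suppose that all members are well-founded. Then $\Xi$ is well-founded, so $K(\tau)$ is defined by the first observation. Its members are among ours, so they are well-founded. Hence $\Gamma$ is well-founded, by (C) for $K(\tau)$.
\end{proof}

\section{Metamathematics of $\IZFR$}\label{meta}

\subsection{The lower bound}

\begin{theorem}[$\IZFR$]\label{existence}
For every tree $\Gamma$ there is a complete Boolean algebra $B$ such that $M^B$ satisfies $\ZI$, the tree $\Gamma$ has a path in $M^B$, and $0=1$ in $B$ implies that $\Gamma$ is well-founded.
\end{theorem}
\begin{proof}
Let $H$ be the halting functional for Kleene recursion in $E_1$. It is attainable by Corollary \ref{suslin} and Theorem \ref{halting}. Label $\Gamma$ by the constant $0$.

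Apply Lemma \ref{sequence} to the attainable formula $H(|\sigma|,x)=n$, with $d=0$, to get a tower $\Lambda$ over $\Gamma$. Give $\Lambda$ its joint labelling. Apply the lemma again to the attainable formula $D(|\sigma|,z,n)$ to get a tower $\Delta$ over $\Lambda$. Let $B$ be the algebra that Lemma \ref{path} provides for $\Delta$. If $0=1$, then $\Delta$ is well-founded, and hence so are $\Lambda$ and $\Gamma$ by Lemma \ref{sequence}(3).

Now argue classically in $M^B$. There is a path through $\Delta$, and it has images in $\Lambda$ and $\Gamma$. By Lemma \ref{sequence}(2), its image in $\Lambda$ has the joint label $z=\mathbf 0*y$, where $y(c)=H(c,\mathbf 0)$ for all $c$. By the same lemma for $\Delta$, every $T^z_e$ has a path or is ranked. So every tree recursive in $y$ that has no path is ranked.

For a Kleene index $e$, let $f_e$ be the partial function with index $e$ relative to $E_1$ and $\mathbf 0$. Let $c_e$ be the computation that applies $E_1$ to $f_e$. Then $y(c_e)=2$ if and only if $f_e$ is total and $U_{f_e}$ has no path. The values of $f_e$ can also be read from $y$. Hence
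\[
\{\langle\rangle\}\cup\{\langle e\rangle\cat t: y(c_e)=2\text{ and }t\in U_{f_e}\}
\]
is a tree recursive in $y$ with no path, so it is ranked. Its rank bounds the ranks of all trees that are recursive in $E_1$ and have no path. By Proposition \ref{gandy}, there is a recursively inaccessible ordinal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue in $\IZFR$, and begin with (3). Let $\Gamma$ be a primitive recursive tree, and take $B$ from Theorem \ref{existence}. In $M^B$, the name $\check\Gamma$ denotes the tree with the same primitive recursive definition. Soundness holds in $M^B$ for all coded proofs. So if $\ZI$ proves that $\Gamma$ has no path, then $0=1$ in $B$, and $\Gamma$ is well-founded.

For (2), suppose that $\ZI$ proves $\forall n\exists m\,P(n,m)$ with $P$ primitive recursive. Fix $n$. By (3), the tree $\{0^k:\forall m<k\,\lnot P(n,m)\}$ is well-founded. At a node $0^k$, either $P(n,k)$ holds or the node has a child. So induction on this tree gives $\exists m\,P(n,m)$.

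Finally, (1) is the instance of (2) for the sentence $0=1$.
\end{proof}

Our construction supplies ordinals for the well-orderings recursive in the labels we have attained. The final model contains other reals as well, and we do not control the well-orderings they code. The next test of the equiconsistency problem is therefore the following.

\begin{question}
Does $\IZFR$ prove the consistency of $\ZV$ together with the existence of an uncountable ordinal?
\end{question}

\subsection{Markov's rule}
Friedman's translation \cite{Friedman1978} coarsens equality, so it is not evident that it preserves Replacement. For a $\Sigma^0_1$ statement we can repair this, by using its least witness as a bound on rank.

\begin{theorem}
Let $P$ be primitive recursive. If $\IZFR$ proves $\forall n\lnot\lnot\exists m\,P(n,m)$, then it proves $\forall n\exists m\,P(n,m)$.
\end{theorem}
\begin{proof}
Work in $\IZFR$, fix $n$, and let $S$ be the statement $\exists m\,P(n,m)$. Define by $\in$-recursion
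\[
x\sim y\iff\forall u\in x\,(S\lor\exists v\in y\ u\sim v)\ \land\ \forall v\in y\,(S\lor\exists u\in x\ u\sim v),
\]
and let $x\eps y$ mean $S\lor\exists v\in y\ x\sim v$. Let $\phi^S$ be the result of replacing $=$, $\in$ and $\bot$ in $\phi$ by $\sim$, $\varepsilon$ and $S$.

By induction, $\sim$ is an equivalence relation respected by $\varepsilon$, and $S$ implies every $\phi^S$. So the translation preserves intuitionistic logic. Extensionality and $\in$-induction translate to immediate consequences of the definition and of $\in$-induction. The sets $\{a,b\}$, $\bigcup a$, $\omega$ and $\{u\in a:\phi^S(u)\}$ witness the translations of Pairing, Union, Infinity and Separation. The set $\Pw(a)$ witnesses Powerset, since $(z\subseteq a)^S$ implies $z\sim\{u\in a:u\eps z\}$.

For Replacement, define by $\in$-recursion on $y$, for all $k\in\omega$,
\[
q(y,k)=\{q(u,k+1):u\in y,\ \forall m\le k\,\lnot P(n,m)\}\ \cup\ \bigcup\{V_{m-k}: m\text{ is the least witness of $S$, and }m>k\}.
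\]
This operation has three properties.
\begin{enumerate}
\item[(a)] If $m$ is the least witness of $S$, then $q(y,k)=V_{\max(m-k,0)}$. For $k\ge m$ both parts are empty. For $k<m$ use downward induction and $V_{m-k-1}\in V_{m-k}$.
\item[(b)] If $y\sim y'$, then $q(y,k)=q(y',k)$. The second parts agree. Given an element of $y$ or $y'$, either $S$ holds and (a) applies, or it has a $\sim$-equivalent element in the other set and $\in$-induction applies.
\item[(c)] $q(y,k)\sim y$. If $S$ has a witness $m\le k$, this is trivial. Otherwise the first part matches $y$ by $\in$-induction, and the existence of any element of the second part implies $S$.
\end{enumerate}
Assume $(\forall x\in a\,\exists!y\,\phi)^S$. For $x\in a$ there is a $y$ with $\phi^S(x,y)$, and by (b) the set $q(y,0)$ does not depend on which such $y$ we take. By Replacement, these values form a set. By (c), that set witnesses the translated instance of Replacement.

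So every theorem has a true translation. By induction, true primitive recursive equations and inequations have true translations, and hence the translation of $S$ is equivalent to $S$. The translation of $\lnot\lnot S$ is therefore equivalent to $(S\to S)\to S$, which gives $S$.
\end{proof}

\section{Anti-Double-Complement}\label{adcom}

The axiom $\mathsf{ADCom}$ of \cite{JH} says that only subsets of $1$ have a double complement. Jeon and Hanson ask whether it follows from $\mathsf{CZF}$ and the Axiom of Subcountability. They prove over $\mathsf{CZF}$ that $\mathsf{ADCom}$ holds if and only if
\[
\operatorname{WDec}(1)=\{p\subseteq 1:\lnot(0\in p)\lor\lnot\lnot(0\in p)\}
\]
is not a set, and that Powerset holds if $\Pw(1)$ is a set.

\begin{proposition}[$\mathsf{CZF}$]
$\mathsf{ADCom}$ is equivalent to the negation of Powerset. In particular, it follows from Subcountability.
\end{proposition}
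\begin{proof}
It suffices to show that if $\operatorname{WDec}(1)$ is a set, then so is $\Pw(1)$. Given $p\subseteq1$, let $d=\{0: 0\in p\lor 0\notin p\}$. Then $\lnot\lnot(0\in d)$, so $d\in\operatorname{WDec}(1)$. Moreover, $p$ is a decidable subset of $d$, so it has a characteristic function $d\to2$. Hence
\[
\Pw(1)=\{\chi^{-1}\{1\}: d\in\operatorname{WDec}(1),\ \chi\colon d\to 2\},
\]
which is a set by Exponentiation, Replacement and Union. The last claim follows because Subcountability refutes Powerset.
\end{proof}

\end{document}
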